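# A short proof of the stability of the electron cyclotron resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asch, Bourget and Meresse proved that the drift and resonant acceleration of a planar quantum particle in a constant magnetic field and a periodic electric field survive an impurity whose force vanishes at infinity. We give a short, self-contained proof of their full theorem. It uses no pseudodifferential calculus, sojourn time estimate or resolvent estimate, and it does not quote Mourre's theorem.

## 1. The theorem

Let $\mathcal H=L^2(\mathbb R^2,dq)$, let $\mathcal S$ be Schwartz space, and put $p=-i\nabla$. Write $a^\perp=(-a_2,a_1)$, and let $R(t)$ be the rotation by the angle $t$. Consider
$$
H(t)=H_{La}-E(t)\cdot q+V(t,q),\qquad H_{La}=\tfrac12\big(p-\tfrac12q^\perp\big)^2 .
$$

The hypotheses are those of [1]. Let $S(1)$ be the Fréchet space of real smooth functions that are bounded together with all their derivatives. We assume that

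* $E\in C^0(\mathbb R;\mathbb R^2)$ and $V\in C^0(\mathbb R;S(1))$ are $T$-periodic, with $T>0$;
* $\nabla V(t,q)\to0$ as $|q|\to\infty$, uniformly in $t$.

Let $U(t)$ be the propagator from time $0$ to time $t$, and put $U=U(T)$. Let $P$ and $P_{ac}$ be the projections onto the continuous and absolutely continuous subspaces of $U$. Define
$$
a_c=-\int_0^TE^\perp\,dt,\qquad a_w=\int_0^TRE^\perp\,dt,\qquad
b=\begin{cases}a_w,&T\in2\pi\mathbb N,\\0,&T\notin2\pi\mathbb N.\end{cases}
$$

**Theorem.**

**(i)** *If $a_c\ne0$ or $b\ne0$, then $P=P_{ac}$ and $1-P$ has finite rank.*

**(ii)** *For every $\psi$ for which the sequence is defined, in particular for $\psi\in\mathcal S$,*
$$
v_{asy}\psi:=\lim_{n\to\infty}\frac{U^{-n}qU^n-q}{nT}\,\psi=\frac{a_c+b}{T}\,P\psi .
$$
*If $T\in2\pi\mathbb N$, the operators in the limit extend boundedly and converge in norm.*

**(iii)** *$U$ preserves $\operatorname{Dom}H_{La}$, and for every $\psi$ in this domain*
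$$
\lim_{n\to\infty}\frac{\langle U^n\psi,H_{La}U^n\psi\rangle}{(nT)^2}=\frac{|b|^2}{2T^2}\,\|P\psi\|^2 .
$$

This contains all of [1, Theorem 1.1]. Indeed, $|a_c|=|\int_0^TE|$ and $|a_w|=|\int_0^TRE|$. So (i) applies in the resonant case of that theorem and in its nonresonant case with $\int_0^TE\neq0$, and there one may replace $P$ by $P_{ac}$. In its remaining case $a_c=b=0$, and (ii) gives $v_{asy}=0$. Each component of $v_{asy}$ is a $V$-independent number times the projection $P$, which is the assertion about its spectrum.

### Previous work and what is new

The only earlier proof I know is the one in [1]. The contribution here is a simpler proof, which replaces each of its three main steps.

| Step | In [1] | Here |
|---|---|---|
| Compactness of the integrated force | Classical sojourn times, Weyl calculus, a Schatten class criterion, then time slicing to include $V$ | Rellich's theorem, applied directly to the full propagator |
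| Asymptotics and finiteness of the point spectrum | Mourre theory, almost periodic functions, Wiener's theorem and strong resolvent convergence | One averaging lemma for all cases |
| No singular continuous spectrum | The unitary Mourre theorem, quoted from [2] | A direct $O(1/n)$ bound on Fourier coefficients |

The argument also gives the norm convergence in (ii). It supplies the domain arguments for (ii) and (iii), which [1] writes out for Schwartz vectors.

Several ideas have precedents.

* Obtaining local smoothing from the evolved position operator is familiar for Schrödinger equations; see [3].
* Lemma 2 uses the classical Hilbert–Schmidt route to Wiener's theorem. A version without the rotation, and with strong convergence, is in [4, §2.3]. The absence of ballistic motion for point spectrum goes back to Simon [5].
* The statement of Lemma 3 is a known case of unitary Mourre theory [2, 6, 7]. Deforming an operator by its commutator is Mourre's idea [8], developed further in [9]. Here the deformation is applied to powers instead of resolvents, so that a single integration replaces the differential inequality and the limiting absorption principle.

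We use without proof only textbook facts: the spectral theorem, Plancherel's theorem, Rellich's theorem, the Dyson series, basic properties of the harmonic oscillator and of phase space translations, and the mean ergodic theorem. The last says that the Cesàro means of the powers of a unitary operator converge strongly to the projection onto its fixed vectors.

## 2. The equations of motion

**Conventions.** Let $A$ be self-adjoint and let $X,Y$ be bounded. We write $[A,X]=Y$ if
$$
\langle A\phi,X\psi\rangle-\langle\phi,XA\psi\rangle=\langle\phi,Y\psi\rangle
$$
for all $\phi,\psi$ in a core of $A$. Equivalently, $X$ preserves $\operatorname{Dom}A$ and $AX-XA=Y$ there. Such commutators obey the Leibniz rule and $[A,X^*]=-[A,X]^*$. They pass through sums and strong integrals whenever both sides converge.

Call a bounded operator *regular* if all its iterated commutators with the $q_j$ and $p_j$ are bounded. Regular operators form a $*$-algebra. They act continuously on $\mathcal S$, as one sees by commuting monomials in $q,p$ through them.

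A pair of operators is regarded as an operator from $\mathcal H$ to $\mathcal H\oplus\mathcal H$. Matrices act on the index, and single operators act componentwise.

Introduce the centre and radius vectors of the cyclotron orbit,
$$
c=\tfrac12q-p^\perp,\qquad w=\tfrac12q+p^\perp .
$$
Then $q=c+w$, $H_{La}=\frac12(w_1^2+w_2^2)$, $[w_1,w_2]=i$ and $[c_j,w_k]=0$. With the force $F=E-\nabla V$, we have on $\mathcal S$
$$
i[H(t),c]=-F^\perp,\qquad i[H(t),w]=-w^\perp+F^\perp. \tag{1}
$$

**The propagator.** We recall the standard construction. The group $e^{-itH_{La}}$ commutes with the oscillator $c^2+w^2$, so it preserves $\mathcal S$. By (1) with $F=0$, it evolves $q$ into $c+R(-t)w$. Put
$$
L(t)=\int_0^tE(s)\cdot\big(c+R(-s)w\big)\,ds,\qquad \gamma(t)=\frac i2\int_0^t[L,\dot L]\,ds\in\mathbb R .
$$
Since $[L,\dot L]$ is a scalar, $\partial_te^{iL}=i(\dot L+\dot\gamma)e^{iL}$. Thus $U_0(t)=e^{-i\gamma(t)}e^{-itH_{La}}e^{iL(t)}$ is the propagator for $V=0$.

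Conjugation by $U_0(t)$ transforms $(q,p)$ by an invertible affine map. Hence $W(t)=U_0(t)^*V(t)U_0(t)$ is regular: its commutators are conjugates of linear combinations of derivatives of $V(t)$. The unitary solution of $i\dot\Omega=W\Omega$, $\Omega(0)=1$, is
$$
\Omega(t)=1+\sum_{m\ge1}(-i)^m\int_{0\le t_m\le\dots\le t_1\le t}W(t_1)\cdots W(t_m)\,dt_1\cdots dt_m .
$$
On a bounded time interval, a $k$-fold commutator of the $m$-th term has norm at most $m^kC_k^m/m!$. So $\Omega(t)$ is regular, and its commutators are continuous in $t$.

Therefore $U(t)=U_0(t)\Omega(t)$ maps $\mathcal S$ onto itself and solves the Schrödinger equation in $\mathcal S$. Solutions are unique because $H(t)$ is symmetric. In particular $U(nT)=U^n$.

**One period.** Write $Z(t)=U(t)^*ZU(t)$ for $Z=q,c,w$. By (1), on $\mathcal S$,
$$
\partial_t\,c(t)=-U(t)^*F^\perp(t)U(t),\qquad
\partial_t\big(R(t)w(t)\big)=R(t)\,U(t)^*F^\perp(t)U(t). \tag{2}
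$$
Both right-hand sides are bounded. Integrating over $[0,T]$ gives
$$
U^*cU=c+a_c+K_c,\qquad R(T)\,U^*wU=w+a_w+K_w, \tag{3}
$$
where
$$
K_c=\int_0^TU(t)^*(\nabla V(t))^\perp U(t)\,dt,\qquad
K_w=-\int_0^TR(t)\,U(t)^*(\nabla V(t))^\perp U(t)\,dt .
$$
The components of $K_c$ and $K_w$ are self-adjoint. They are also regular, because the integrands are combinations of the operators $\Omega^*(U_0^*\,\partial_jV\,U_0)\Omega$, which are regular uniformly on $[0,T]$.

## 3. Compactness

**Lemma 1.** *$K_c$ and $K_w$ are compact.*

*Proof.* Put $U(t,s)=U(t)U(s)^*$. By (2), the differences $c(s)-c(t)$ and $w(s)-R(t-s)w(t)$ are bounded. Hence
$$
q(s)=q(t)+\big(R(t-s)-I\big)w(t)+\text{a bounded operator}.
$$
Fix $g\in C_c^\infty(\mathbb R^2)$. For $\psi\in\mathcal S$, apply this identity to $U(s)^*g\psi$ and multiply by $U(t)$. Since $qg$ is bounded, the function $u=U(t,s)g\psi$ satisfies
$$
\big\|qu+\big(R(t-s)-I\big)\big(\tfrac12q+p^\perp\big)u\big\|\le C\|\psi\| .
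$$

If $t-s\notin2\pi\mathbb Z$, the matrix $R(t-s)-I$ is invertible. Then $\|u\|_{H^1(B)}\le C_{B,t,s}\|\psi\|$ for every ball $B$. By Rellich's theorem, $fU(t,s)g$ is compact for $f,g\in C_c^\infty$. By uniform approximation, it is compact for all continuous $f,g$ vanishing at infinity.

Each component of $K_c$ or $K_w$ has the form $K=\int_0^TU(t)^*f_tU(t)\,dt$, where the $f_t$ are real, continuous, uniformly bounded and vanish at infinity. If $\psi_n\to0$ weakly, then
$$
\|K\psi_n\|^2=\int_0^T\!\!\int_0^T\big\langle U(t)\psi_n,\;f_tU(t,s)f_s\,U(s)\psi_n\big\rangle\,ds\,dt\longrightarrow0,
$$
because the integrand is uniformly bounded and tends to zero for almost every $(t,s)$. So $K$ is compact. ∎

## 4. Averaging

**Lemma 2.** *Let $Z$ be a pair of symmetric operators on $\mathcal S$ such that*
$$
\Theta\,U^*ZU=Z+a+K,
$$
*where $\Theta$ is a rotation, $a\in\mathbb R^2$, and $K$ is a pair of compact operators. Put $\bar a=a$ if $\Theta=I$, and $\bar a=0$ otherwise. Then the operators*
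$$
M_n=\tfrac1n\big(\Theta^nU^{-n}ZU^n-Z\big)
$$
*extend boundedly and converge in norm to $\bar aP$. If $\bar a\ne0$, then $1-P$ has finite rank.*

*Proof.* For a pair $Y$, put $\Gamma Y=\Theta U^*YU$. Telescoping gives
$$
M_n=\frac1n\sum_{j=0}^{n-1}\Theta^ja+\frac1n\sum_{j=0}^{n-1}\Gamma^jK .
$$
The first average tends to $\bar a$. The map $\Gamma$ preserves the operator norm and is unitary on the Hilbert–Schmidt pairs, which are dense among compact pairs. By the mean ergodic theorem, the second average therefore converges in norm to a compact pair $G$ with $\Gamma G=G$. Thus $M_n\to M:=\bar a+G$.

*We claim that $PG=0$.* Since $\Gamma G=G$ and $\Theta$ is orthogonal, the positive compact operator $G_1G_1^*+G_2G_2^*$ commutes with $U$. Its eigenspaces for nonzero eigenvalues are finite-dimensional and $U$-invariant, so they are spanned by eigenvectors of $U$. Hence $P(G_1G_1^*+G_2G_2^*)P=0$, which proves the claim.

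*We claim that $(1-P)M=0$.* For $\psi\in\mathcal S$, the sequence
$$
y_n=\tfrac1n\Theta^nZU^n\psi=U^n\big(M_n\psi+\tfrac1nZ\psi\big)
$$
is bounded. It tends weakly to zero, because $|\langle\phi,Z_kU^n\psi\rangle|\le\|Z_k\phi\|\,\|\psi\|$ for $\phi\in\mathcal S$. For any eigenvector $e$ of $U$, it follows that
$$
|\langle e,M\psi\rangle|=\lim_n|\langle e,y_n\rangle|=0 .
$$
This proves the second claim.

Together the claims give $M=PM=\bar aP$. Finally, $\bar a(1-P)=-G$ is compact, so the projection $1-P$ has finite rank if $\bar a\neq0$. ∎

## 5. Absolute continuity

**Lemma 3.** *Let $U$ be unitary and $A$ self-adjoint on a separable Hilbert space. Suppose that $[A,U]=U(1+K)$, where $K$ is compact and self-adjoint and $[A,K]$ is bounded. Then $U$ has no singular continuous spectrum.*

*Proof.* Write $X'=[A,X]$. The Leibniz rule shows that $U''$ is bounded and that $\|(U^m)'\|+\|(U^m)''\|\le Cm^2$ for $m\in\mathbb Z$. By Fourier expansion, $f(U)'$ and $f(U)''$ are bounded for every smooth function $f$ on the unit circle.

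Fix a point $\lambda$ of the circle that is not an eigenvalue. As an open arc $J$ shrinks to $\lambda$, the projection $1_J(U)$ tends strongly to zero. Since $K$ is compact, we can choose $J$ with $\|1_J(U)K\|\le\frac12$. Take a smooth function $0\le\chi\le1$, supported in $J$ and equal to $1$ near $\lambda$. Put
$$
Q=\chi(U),\qquad X=UQ,\qquad X_\varepsilon=X-\varepsilon X' .
$$
Then $Q(1+K)Q\ge\frac12Q^2$ and $X'=U\big((1+K)Q+Q'\big)$.

*Step 1: $X_\varepsilon$ is a strict contraction for small $\varepsilon>0$.* Let $\|u\|=1$ and put $\delta=(1-\|Qu\|^2)^{1/2}$. Since $(1-Q)^2\le1-Q^2$, we have $\|u-Qu\|\le\delta$. The operator $Q'$ is skew-adjoint, so
$$
|\operatorname{Re}\langle Qu,Q'u\rangle|=|\operatorname{Re}\langle Qu-u,Q'u\rangle|\le\delta\|Q'\| .
$$
For $0\le\varepsilon\le\frac12$, this gives
$$
\begin{aligned}
\|X_\varepsilon u\|^2
&=\|Qu\|^2-2\varepsilon\langle Qu,(1+K)Qu\rangle-2\varepsilon\operatorname{Re}\langle Qu,Q'u\rangle+\varepsilon^2\|X'u\|^2\\
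&\le(1-\varepsilon)(1-\delta^2)+2\varepsilon\delta\|Q'\|+\varepsilon^2\|X'\|^2\\
&\le1-\varepsilon+\varepsilon^2\big(2\|Q'\|^2+\|X'\|^2\big).
\end{aligned}
$$
The last line uses $2\varepsilon\delta\|Q'\|\le\frac12\delta^2+2\varepsilon^2\|Q'\|^2$. Hence there is $\varepsilon_0>0$ such that
$$
\|X_\varepsilon\|\le e^{-\varepsilon/4}\qquad(0\le\varepsilon\le\varepsilon_0). \tag{4}
$$

*Step 2: decay.* By definition, $\partial_\varepsilon X_\varepsilon+[A,X_\varepsilon]=-\varepsilon X''$. The Leibniz rule gives
$$
\partial_\varepsilon(X_\varepsilon^n)=-[A,X_\varepsilon^n]-\varepsilon\sum_{j=0}^{n-1}X_\varepsilon^{j}X''X_\varepsilon^{n-1-j}.
$$
Let $\phi\in\operatorname{Dom}A$. Then $|\langle\phi,[A,X_\varepsilon^n]\phi\rangle|\le2\|A\phi\|\,\|\phi\|\,\|X_\varepsilon\|^n$. By (4),
$$
\big|\partial_\varepsilon\langle\phi,X_\varepsilon^n\phi\rangle\big|\le C_\phi(1+n\varepsilon)e^{-n\varepsilon/4},
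$$
with $C_\phi$ independent of $n\ge1$ and $\varepsilon\in[0,\varepsilon_0]$. Integrating from $0$ to $\varepsilon_0$, we obtain
$$
|\langle\phi,X^n\phi\rangle|\le e^{-n\varepsilon_0/4}\|\phi\|^2+\frac{C_\phi}{n}\int_0^\infty(1+s)e^{-s/4}\,ds=O(1/n). \tag{5}
$$

*Step 3: conclusion.* Let $\psi\in\operatorname{Dom}A$ have spectral measure $\mu$. Take a real smooth $\eta$, equal to $1$ near $\lambda$, with $\chi\eta=\eta$. Then $\phi=\eta(U)\psi$ lies in $\operatorname{Dom}A$, and $X^n\phi=U^n\phi$. By (5), the Fourier coefficients of the positive measure $\eta^2\mu$ are square summable. So this measure has an $L^2$ density.

Thus $\mu$ is absolutely continuous near every point that is not an eigenvalue. There are only countably many eigenvalues, so $\mu$ has no singular continuous part. Since $\operatorname{Dom}A$ is dense, the lemma follows. ∎

## 6. Proof of the theorem

By (3) and Lemma 1, Lemma 2 applies to $(Z,\Theta)=(c,I)$ and to $(Z,\Theta)=(w,R(T))$. On $\mathcal S$ it gives
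$$
c(nT)=c+nM_n^c,\qquad R(nT)\,w(nT)=w+nM_n^w, \tag{6}
$$
where $M_n^c\to a_cP$ and $M_n^w\to bP$ in norm.

**(i)** Lemma 2 shows that $1-P$ has finite rank. If $a_c\ne0$, put
$$
A=\frac{a_c\cdot c}{|a_c|^2},\qquad K=\frac{a_c\cdot K_c}{|a_c|^2}.
$$
Otherwise $R(T)=I$ and $a_w\neq0$, and we use the same formulas with $w$ in place of $c$.

The operator $A$ is a real linear combination of the $q_j$ and $p_j$, so it is essentially self-adjoint on $\mathcal S$. By (3), $[A,U]=U(1+K)$. The operator $K$ is self-adjoint, compact and regular. Lemma 3 gives $P=P_{ac}$.

**(ii)** Since $q=c+w$, (6) gives on $\mathcal S$
$$
\tfrac1n\big(U^{-n}qU^n-q\big)=M_n^c+R(-nT)M_n^w+\tfrac1n\big(R(-nT)-I\big)w . \tag{7}
$$
Either $R(T)=I$ or $b=0$, so the sum of the first two terms tends in norm to $(a_c+b)P$. The last term vanishes if $T\in2\pi\mathbb N$. For any $T$, it tends to zero on $\mathcal S$.

Now let $\psi$ be any vector on which a given component of the left side is defined for all large $n$. Testing against $\mathcal S$ and using symmetry shows that this component of (7) holds on $\psi$ in the sense of distributions. Its last term therefore lies in $L^2$. That term has the form $n^{-1}(\xi_n\cdot w)\psi$, with $\xi_n\in\mathbb R^2$ and $|\xi_n|\le2$.

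The linear map $\xi\mapsto(\xi\cdot w)\psi$ is bounded on the finite-dimensional space $\{\xi:(\xi\cdot w)\psi\in L^2\}$. So the last term is $O(1/n)$, and (ii) holds on the maximal domain.

**(iii)** Put $B=a_w+K_w$, a pair of regular operators. By (3) and the orthogonality of $R(T)$, we have on $\mathcal S$
$$
2\,U^*H_{La}U=\sum_k(w_k+B_k)^2=2H_{La}+\sum_k\big(2B_kw_k+[w_k,B_k]+B_k^2\big).
$$
Since $\|w\psi\|^2=2\langle\psi,H_{La}\psi\rangle$, it follows that $U$ is bounded for the graph norm of $H_{La}$. As $\mathcal S$ is a core, $U$ preserves $\operatorname{Dom}H_{La}$, and the second identity in (6) extends to this domain. For $\psi\in\operatorname{Dom}H_{La}$ we conclude that
$$
\frac{\langle U^n\psi,H_{La}U^n\psi\rangle}{(nT)^2}
=\frac1{2T^2}\Big\|M_n^w\psi+\frac1nw\psi\Big\|^2
\longrightarrow\frac{|b|^2}{2T^2}\|P\psi\|^2 .
$$
This completes the proof. ∎
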